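# A SHORT PROOF OF AVERAGE OPTIMALITY FOR CONTINUOUS-TIME MARKOV DECISION PROCESSES IN POLISH SPACES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Guo and Rieder on average optimal stationary policies for continuous-time Markov decision processes with Polish state and action spaces and *unbounded* transition and reward rates. The hypotheses and conclusions are theirs, but none of their lemmas is assumed, and neither is the theory of the discounted problem. The proof rests on two elementary facts: a *balance identity* for the laws of the process, and the *order continuity* of the shifted Bellman operator. The same facts show that the two optimality inequalities of Guo and Rieder can be replaced with the *average optimality equation*, with no further hypothesis. An example shows that this equation cannot in general be reached by a diagonal argument.

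*AMS subject classifications.* 90C40, 93E20.

*Key words and phrases.* Average reward, general state space, optimality inequality, optimality equation, optimal stationary policy.

**1. Introduction.** A continuous-time Markov decision process (MDP) is a jump process whose transition and reward rates are chosen by a controller. A basic question is whether a stationary policy maximizes the long-run expected average reward. On a *denumerable* state space one can let the discount factor vanish and extract a convergent sequence of relative value functions. On a *general* state space such a sequence need not exist. For costs bounded below, one optimality inequality suffices; see Guo and Ye [6] and Zhang [13]. For rewards unbounded in *both* directions, Guo and Rieder [5, Theorem 4.2] settled the question by means of two opposite inequalities, satisfied by the lower and upper limits of the relative value functions. The same device was used in discrete time by Guo and Zhu [7], and was applied to strong average optimality by Wei and Chen [12]. The optimality equation was obtained under further conditions in [14, 15].

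The proof in [5] imports four results of Guo [4]: regularity of the process, a moment bound, a description of the extended generator, and the solution of the discounted problem. It then uses the Dynkin formula for extended generators, and passes to the limit with a Fatou lemma for varying measures along a subsequence of maximizing actions. Piunovskiy and Zhang [10] later gave another treatment of the discounted part, in which regularity, the forward equation and the Dynkin formula are established in turn.

In this paper we keep the vanishing discount scheme of [5] and replace all of these supporting results with two observations. First, the recursion that defines the process integrates to one identity between nonnegative quantities. This identity gives the Dynkin formula directly, and regularity and the moment bound follow as *special cases*. Second, by Dini's theorem, the shifted Bellman operator commutes with monotone limits. This solves the discounted problem, and it reduces *both* optimality inequalities to one displayed line. Apart from Feller's construction of the process and elementary analysis, we use only the classical uniformization theorem for Borel sets with compact sections. A few more lines give the optimality equation, which [5, Section 6] left to later work under additional conditions.

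Section 2 describes the control problem, and Section 3 contains three lemmas. The theorem of Guo and Rieder is proved in Section 4, where it is followed by two complements. Section 5 gives an example and Section 6 some closing comments.

**2. The optimal control problem.**

NOTATION. "Measurable" means Borel measurable, and $\mu(u):=\int u\,d\mu$. Inequalities and limits of functions are pointwise.

As in [5], the model consists of the following data.

- The state space $S$ and the action space $A$ are Polish. The sets $A(x)\subset A$ of admissible actions are nonempty, and $K:=\{(x,a):a\in A(x)\}$ is Borel.
- The transition rates $q(\cdot|x,a)$ are finite signed measures on $S$, measurable in $(x,a)\in K$, nonnegative off $\{x\}$ and of total mass zero. Moreover, $q(x):=\sup_{a\in A(x)}(-q(\{x\}|x,a))<\infty$.
- The reward rate $r$ is a real measurable function on $K$.

We write $Q^au(x):=\int_Su(y)\,q(dy|x,a)$.

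DEFINITION 2.1. An *admissible policy* is a family $\pi=(\pi_t)_{t\ge0}$ of stochastic kernels on $A$ given $S$ such that $\pi_t(A(x)|x)=1$ and $\int h(a)\,\pi_t(da|x)$ is continuous in $t$ for every bounded measurable $h$. These policies form the class $\Pi$. The class $F\subset\Pi$ of *stationary* policies consists of the measurable maps $f$ with $f(x)\in A(x)$ for all $x$.

Fix $\pi\in\Pi$ and an initial state $x$. Let $r_t(y)$, $q_t(\cdot|y)$ and $Q_tu(y)$ be the averages of $r(y,a)$, $q(\cdot|y,a)$ and $Q^au(y)$ with respect to $\pi_t(da|y)$. Put

$$\lambda_t(y):=-q_t(\{y\}|y),\qquad \tilde q_t(D|y):=q_t(D\setminus\{y\}|y),$$

so that $Q_tu=\tilde q_tu-\lambda_tu$, where $\tilde q_tu(y):=\int u(z)\,\tilde q_t(dz|y)$.

The state process $x(t)$ is the minimal jump process with these rates. Let $\mu_t^n$ be the law of $x(t)$ on the event of fewer than $n$ jumps in $[0,t]$. Then $\mu^0_t=0$ and

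$$\mu_t^{n+1}(dz)=e^{-\int_0^t\lambda_v(z)dv}\,\delta_x(dz)+\int_0^te^{-\int_s^t\lambda_v(z)dv}\int_S\tilde q_s(dz|y)\,\mu_s^n(dy)\,ds.\tag{2.1}$$

As $n\to\infty$, $\mu_t^n$ increases to the law $\mu_t$ of $x(t)$, which is a priori only a subprobability. This is Feller's construction; see [3, Theorem 4] or [2, Sections 2 and 4]. The dependence of $\mu_t$ on $x$ and $\pi$ is suppressed.

ASSUMPTION A. There are a measurable function $w\ge1$ and constants $c>0$, $b\ge0$, $M_q>0$ such that:

(1) $Q^aw(x)\le-cw(x)+b$ on $K$;

(2) $q(x)\le M_qw(x)$ on $S$.

Let $B_w(S)$ be the space of measurable functions $u$ with $\|u\|_w:=\sup|u|/w<\infty$. The average and discounted criteria are

$$V(x,\pi):=\liminf_{T\to\infty}\frac1T\int_0^T\mu_t(r_t)\,dt,\qquad J_\alpha(x,\pi):=\int_0^\infty e^{-\alpha t}\mu_t(r_t)\,dt\quad(\alpha>0).$$

Under our assumptions both are finite, by Lemma 3.1 below. We put $J^*_\alpha(x):=\sup_{\pi\in\Pi}J_\alpha(x,\pi)$.

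DEFINITION 2.2. A policy $\pi^*\in\Pi$ is *optimal* if $V(x,\pi^*)=\sup_{\pi\in\Pi}V(x,\pi)$ for every $x\in S$.

**3. Preliminaries.** The remaining hypotheses of [5] are as follows.

ASSUMPTION B. (1) Every $A(x)$ is compact.

(2) For every $x$, the functions $r(x,a)$ and $Q^au(x)$ are continuous in $a\in A(x)$ whenever $u$ is bounded and measurable or $u=w$.

(3) $|r(x,a)|\le Mw(x)$ on $K$, for some $M>0$.

(4) There are a measurable function $w'\ge0$ and constants $c'>0$, $b'\ge0$, $M'>0$ such that $q(x)w(x)\le M'w'(x)$ and $Q^aw'(x)\le c'w'(x)+b'$ on $K$.

ASSUMPTION C. There are $x_0\in S$ and $v_1,v_2\in B_w(S)$ such that $h_\alpha:=J^*_\alpha-J_\alpha^*(x_0)$ satisfies $v_1\le h_\alpha\le v_2$ for all $\alpha>0$.

Assumptions A and B are in force throughout this section. With $m:=w+M'w'$ and $\kappa:=b+c'+M'b'$, they give

$$w\le m,\qquad q\le qw\le m,\qquad Q^am\le\kappa m.\tag{3.1}$$

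LEMMA 3.1. *Let $\pi\in\Pi$, $x\in S$, $u\in B_w(S)$, $\beta\in\mathbb R$ and $T\ge0$. Then*

$$e^{-\beta T}\mu_T(u)=u(x)+\int_0^Te^{-\beta t}\mu_t(Q_tu-\beta u)\,dt,\tag{3.2}$$

*with absolutely convergent integrals. In particular,*

$$\mu_T(S)=1,\qquad\mu_T(w)\le e^{-cT}w(x)+b/c.\tag{3.3}$$

PROOF. For $s\le T$ and $z\in S$,

$$e^{-\int_s^T\lambda_v(z)dv}+\int_s^T\lambda_t(z)\,e^{-\int_s^t\lambda_v(z)dv}\,dt=1.$$

Hence (2.1) and Tonelli's theorem give, for every measurable $u\ge0$, the *balance identity*

$$\mu_T^{n+1}(u)+\int_0^T\mu_t^{n+1}(\lambda_tu)\,dt=u(x)+\int_0^T\mu_t^n(\tilde q_tu)\,dt.\tag{3.4}$$

We claim that $\mu_T^n(m)\le e^{\kappa T}m(x)$ and $\int_0^T\mu_t^n(\lambda_tm)\,dt<\infty$ for all $T$. This is trivial for $n=0$. Suppose it holds for $n$. Since $\tilde q_tm\le\kappa m+\lambda_tm$, the right-hand side of (3.4) with $u=m$ is at most

$$e^{\kappa T}m(x)+\int_0^T\mu^n_t(\lambda_tm)\,dt<\infty.$$

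As $\mu^n_t\le\mu_t^{n+1}$, both assertions follow for $n+1$. Thus $\mu_T(m)\le e^{\kappa T}m(x)$.

Now take $0\le u\le w$ and let $n\to\infty$ in (3.4), by monotone convergence. The left-hand side stays finite, because $u\le m$ and $\lambda_tu\le m$. We may therefore subtract, and this gives (3.2) for $\beta=0$. Linearity extends the formula to $B_w(S)$, and the product rule for absolutely continuous functions extends it to every $\beta$. For (3.3), take first $u=1$, $\beta=0$, and then $u=w$, $\beta=-c$. □

For $u\in B_w(S)$, define the Bellman operator and its shift by

$$Hu(x):=\sup_{a\in A(x)}\{r(x,a)+Q^au(x)\},\qquad Gu:=Hu+mu.$$

Adding a constant to $u$ does not change $Hu$. We call $f\in F$ *$u$-greedy* if $f(x)$ attains this supremum for every $x$.

We shall use the Arsenin–Kunugui theorem [9, Theorem 18.18] in the following form. *If a Borel subset of $S\times A$ has a compact section over every $x\in S$, then its projection on $S$ is Borel, and the set contains the graph of a measurable map defined on that projection.* Some result of this kind is needed just to know that $F$ is nonempty.

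LEMMA 3.2. (a) *For $u\in B_w(S)$, the function $Hu$ is finite and measurable, and a $u$-greedy policy exists.*

(b) *The operator $G$ preserves order. If $u_n,u\in B_w(S)$ and $u_n\to u$ monotonically, then $Gu_n\to Gu$.*

PROOF. By (3.1), $N(\cdot|x,a):=q(\cdot|x,a)+m(x)\delta_x$ is a nonnegative measure, and

$$Gu(x)=\sup_{a\in A(x)}\varphi_u(x,a),\qquad\varphi_u(x,a):=r(x,a)+N(u|x,a).$$

So $G$ preserves order. For measurable $v\ge0$, the function $N(v|x,a)=\sup_nN(v\wedge n|x,a)$ is lower semicontinuous in $a$. Apply this to $v=\|u\|_ww\pm u$. Since $N(w|x,a)$ is continuous in $a$, so is $\varphi_u(x,a)$.

(a) For real $\theta$, the Borel set $\{\varphi_u\ge\theta\}\subset K$ has compact sections and projects onto $\{Gu\ge\theta\}$. Hence $Gu$ is measurable. The set $\{(x,a)\in K:\varphi_u(x,a)=Gu(x)\}$ is then Borel with nonempty compact sections, so it contains the graph of some $f\in F$.

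(b) On the compact set $A(x)$, the continuous functions $\varphi_{u_n}(x,\cdot)$ converge monotonically to the continuous function $\varphi_u(x,\cdot)$. By Dini's theorem the convergence is uniform, so the maxima converge. □

LEMMA 3.3. *Let $\alpha\ge0$ and $g\in\mathbb R$. Suppose that $\underline u\le\overline u$ belong to $B_w(S)$ and that*

$$H\underline u\ge\alpha\underline u+g,\qquad H\overline u\le\alpha\overline u+g.$$

*Then $Hu=\alpha u+g$ for some measurable $u$ with $\underline u\le u\le\overline u$.*

PROOF. The map $Uv:=(Gv-g)/(m+\alpha)$ preserves order, and $\underline u\le U\underline u\le U\overline u\le\overline u$. Thus $U^n\underline u$ increases to a measurable limit $u\le\overline u$. By Lemma 3.2(b), $Uu=u$, which is the required equation. □

REMARK 3.1. Formulas of the type (3.2) are known [4, 10]; the point of Lemma 3.1 is its direct derivation from (3.4). In Lemma 3.2, the semicontinuity argument is standard (see [8, Lemma 8.3.7]), the selection argument is essentially that of Brown and Purves [1], and the exchange of monotone limits with maxima over compact sets is classical in dynamic programming [11]. Lemma 3.3 is the method of sub- and supersolutions. For $\alpha>0$, an iteration of this kind is used in [4, 10].

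**4. The main results and proof.** We first draw the average and discounted consequences of (3.2) together.

THEOREM 4.1. *Suppose that Assumptions* A *and* B *hold. Let $u\in B_w(S)$ and $g\in\mathbb R$.*

(a) *If $Hu\le g$, then $V(x,\pi)\le g$ for all $x\in S$ and $\pi\in\Pi$.*

(b) *If $Hu\ge g$ and $f$ is $u$-greedy, then $V(x,f)\ge g$ for all $x\in S$.*

(c) *For $\alpha>0$, $J^*_\alpha$ is the unique solution in $B_w(S)$ of $HJ=\alpha J$, and $|\alpha J^*_\alpha|\le(M/c)(\alpha w+b)$.*

PROOF. For $\alpha\ge0$ and any $u\in B_w(S)$, (3.2) gives

$$\int_0^Te^{-\alpha t}\mu_t(r_t)\,dt=u(x)-e^{-\alpha T}\mu_T(u)+\int_0^Te^{-\alpha t}\mu_t(r_t+Q_tu-\alpha u)\,dt.\tag{4.1}$$

Here $r_t+Q_tu\le Hu$, with equality if the policy is $u$-greedy. By (3.3), each $\mu_t$ is a probability and $\mu_T(u)$ is bounded in $T$. Taking $\alpha=0$, dividing by $T$ and letting $T\to\infty$ proves (a) and (b).

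For (c), put $\overline u:=(M/c)(w+b/\alpha)$. Assumptions A(1) and B(3) give

$$H\overline u\le Mb/c\le\alpha\overline u,\qquad H(-\overline u)\ge-Mb/c\ge-\alpha\overline u.$$

By Lemma 3.3, the equation $Hu=\alpha u$ has a solution with $|u|\le\overline u$. For any solution $u\in B_w(S)$, letting $T\to\infty$ in (4.1) gives $J_\alpha(x,\pi)\le u(x)$, with equality for a $u$-greedy policy. Hence $u=J^*_\alpha$. □

The next statement is Theorem 4.2 of [5].

THEOREM 4.2. *Suppose that Assumptions* A, B *and* C *hold.*

(a) *There are $g^*\in\mathbb R$, $u_1^*,u_2^*\in B_w(S)$ and $f^*\in F$ such that, for all $x\in S$,*

$$g^*\ge\sup_{a\in A(x)}\{r(x,a)+Q^au_1^*(x)\},\tag{4.2}$$

$$g^*\le\sup_{a\in A(x)}\{r(x,a)+Q^au_2^*(x)\}=r(x,f^*(x))+Q^{f^*(x)}u_2^*(x).\tag{4.3}$$

(b) *$g^*=\sup_{\pi\in\Pi}V(x,\pi)=V(x,f^*)$ for all $x\in S$.*

(c) *Every $f\in F$ that attains the supremum in* (4.3) *is optimal; in particular, $f^*$ is optimal.*

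PROOF. By the bound in Theorem 4.1(c), we can choose $\alpha_n\downarrow0$ so that $\alpha_nJ^*_{\alpha_n}(x_0)$ has a finite limit $g^*$. Write $h_n:=h_{\alpha_n}$. By Assumption C, the functions

$$u_1^*:=\liminf_{n\to\infty}h_n,\qquad u_2^*:=\limsup_{n\to\infty}h_n$$

belong to $B_w(S)$, and

$$Hh_n=HJ^*_{\alpha_n}=\alpha_nJ^*_{\alpha_n}(x_0)+\alpha_nh_n\longrightarrow g^*.$$

Since $G$ preserves order,

$$G\Big(\inf_{k\ge n}h_k\Big)\ \le\ Hh_n+mh_n\ \le\ G\Big(\sup_{k\ge n}h_k\Big).\tag{4.4}$$

By Lemma 3.2(b), the outer terms tend to $Gu_1^*$ and $Gu_2^*$. The middle term has lower limit $g^*+mu_1^*$ and upper limit $g^*+mu_2^*$. Therefore $Hu_1^*\le g^*\le Hu_2^*$. Taking for $f^*$ a $u_2^*$-greedy policy proves (a).

If $f$ is any $u_2^*$-greedy policy, Theorem 4.1(a) and (b) give $V(x,\pi)\le g^*\le V(x,f)$ for all $x\in S$ and $\pi\in\Pi$. This proves (b) and (c). □

REMARK 4.1. The functions $u_1^*$ and $u_2^*$, the tail suprema, and the idea of adding a multiple of $\delta_x$ to the rates all come from [5]. There the two inequalities are proved separately, and the second requires following a sequence of maximizing actions. In (4.4) the two arguments coincide, and the only fact they use is the one that has already solved the discounted problem.

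The proof of the main theorem is now complete. The next two results are complements. The first shows that one may take $u_1^*=u_2^*$, and that Assumption C is necessary for part (a).

THEOREM 4.3. *Under Assumptions* A *and* B, *the following are equivalent.*

(i) *Assumption* C *holds.*

(ii) *$Hu_1\le g\le Hu_2$ for some $g\in\mathbb R$ and $u_1,u_2\in B_w(S)$.*

(iii) *The average optimality equation $Hu=g$ holds for some $g\in\mathbb R$ and $u\in B_w(S)$.*

PROOF. Theorem 4.2 shows that (i) implies (ii).

Assume (ii). Let $f$ be $u_2$-greedy and put $d:=u_2-u_1$. Subtracting the two inequalities at the action $f(x)$ gives $Q^{f(x)}d(x)\ge0$ for all $x$. By Lemma 3.1 with $\pi=f$,

$$d(x)\le\mu_T(d)\le\|d\|_w\big(e^{-cT}w(x)+b/c\big).$$

Letting $T\to\infty$, we get $d\le C:=\|d\|_w\,b/c$. Thus Lemma 3.3 applies with $\alpha=0$, $\underline u=u_2-C$ and $\overline u=u_1$, and it yields (iii).

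Assume (iii). Letting $T\to\infty$ in (4.1) gives

$$J_\alpha(x,\pi)\le\frac g\alpha+u(x)-\alpha\int_0^\infty e^{-\alpha t}\mu_t(u)\,dt,$$

with equality for a $u$-greedy policy. By (3.3), $|J_\alpha^*-g/\alpha|\le\|u\|_w(2w+b/c)$ for all $\alpha>0$. This implies (i), for any choice of $x_0$. □

The semimartingale characterization [5, Theorem 4.3] also follows quickly. For $f\in F$, $u\in B_w(S)$ and $g\in\mathbb R$, put

$$Z_t(f,u,g):=\int_0^tr\big(x(s),f(x(s))\big)\,ds+u(x(t))-tg.$$

We consider this process under the policy $f$, in the natural filtration, and from every initial state.

THEOREM 4.4. *Suppose that Assumptions* A, B *and* C *hold.*

(a) *$Z(f^*,u_2^*,g^*)$ is a submartingale, and $Z(f,u_1^*,g^*)$ is a supermartingale for every $f\in F$.*

(b) *Let $\hat f\in F$, $u_1,u_2\in B_w(S)$ and $g\in\mathbb R$. If $Z(\hat f,u_2,g)$ is a submartingale and $Z(f,u_1,g)$ is a supermartingale for every $f\in F$, then $\hat f$ is optimal.*

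PROOF. (a) By Lemma 3.1 and the Markov property, $u(x(t))-\int_0^tQ_su(x(s))\,ds$ is a martingale under any $f\in F$. The process $Z_t(f,u,g)$ is this martingale plus $\int_0^t(r_s+Q_su-g)(x(s))\,ds$. The integrand has the required sign by (4.2) and (4.3).

(b) Take expectations at time $T$, divide by $T$ and use (3.3). This gives $V(x,\hat f)\ge g\ge V(x,f^*)$, and $f^*$ is optimal. □

**5. An example.** The following model satisfies all the assumptions, although $h_{\alpha_n}$ converges pointwise for *no* sequence $\alpha_n\to0$. So the solution in Theorem 4.3 cannot in general be found by a diagonal argument.

EXAMPLE 5.1 (A shift at Poisson times). Let $S$ be the compact space of sequences $z=(z_0,z_1,\ldots)$ of zeros and ones, and let $\sigma$ be the left shift. There is a single action, and

$$q(\cdot|z):=\delta_{\sigma z}-\delta_z,\qquad r(z):=z_0-z_1.$$

Assumptions A and B hold with $w=w'=1$ and $b=c=1$. The function $u(z)=z_0$ solves $Hu=0$, so Assumption C holds by Theorem 4.3. Substitution in $HJ=\alpha J$ shows that

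$$J^*_\alpha(z)=z_0-\sum_{j\ge0}p_\alpha(j)z_j,\qquad p_\alpha(j):=\alpha(1+\alpha)^{-j-1}.$$

With the zero sequence as reference state, $h_\alpha=J^*_\alpha$.

Let $\alpha_n\to0$. The probability vectors $p_{\alpha_n}$ tend to zero in each coordinate. We can therefore choose a subsequence $(\alpha_{n_i})$ and disjoint finite sets $I_i$ with $p_{\alpha_{n_i}}(I_i)\ge2/3$. Let $z$ be the indicator of $I_2\cup I_4\cup\cdots$. Along the subsequence, the sum above is alternately at most $1/3$ and at least $2/3$. Hence $h_{\alpha_n}(z)$ does not converge. The model is not ergodic either, since both constant sequences are absorbing.

**6. Concluding remarks.** We have derived the theorem of Guo and Rieder from the identity (3.4) and the order continuity of $G$. Assumption A(2) was never used, and continuity of policies in time served only to ensure joint measurability in $(t,x)$. The results therefore hold without A(2) and for all jointly measurable randomized Markov policies, for which the process is constructed in [2].

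In discrete time, the passage from optimality inequalities to an equation is treated under ergodicity hypotheses in [8, Chapter 10]. In Theorem 4.3 the drift condition alone suffices, because it forces a subsolution to lie below a supersolution up to a constant. We are not aware of an earlier proof of the optimality equation under Assumptions A, B and C alone.

## REFERENCES

[1] BROWN, L. D. and PURVES, R. (1973). Measurable selections of extrema. *Ann. Statist.* **1** 902–912.

[2] FEINBERG, E. A., MANDAVA, M. and SHIRYAEV, A. N. (2014). On solutions of Kolmogorov's equations for nonhomogeneous jump Markov processes. *J. Math. Anal. Appl.* **411** 261–270.

[3] FELLER, W. (1940). On the integro-differential equations of purely discontinuous Markoff processes. *Trans. Amer. Math. Soc.* **48** 488–515.

[4] GUO, X. P. (2007). Continuous-time Markov decision processes with discounted rewards: The case of Polish spaces. *Math. Oper. Res.* **32** 73–87.

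[5] GUO, X. P. and RIEDER, U. (2006). Average optimality for continuous-time Markov decision processes in Polish spaces. *Ann. Appl. Probab.* **16** 730–756.

[6] GUO, X. P. and YE, L. (2010). New discount and average optimality conditions for continuous-time Markov decision processes. *Adv. in Appl. Probab.* **42** 953–985.

[7] GUO, X. P. and ZHU, Q. X. (2006). Average optimality for Markov decision processes in Borel spaces: A new condition and approach. *J. Appl. Probab.* **43** 318–334.

[8] HERNÁNDEZ-LERMA, O. and LASSERRE, J. B. (1999). *Further Topics on Discrete-Time Markov Control Processes*. Springer, New York.

[9] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

[10] PIUNOVSKIY, A. and ZHANG, Y. (2011). Discounted continuous-time Markov decision processes with unbounded rates: The dynamic programming approach. arXiv:1103.0134.

[11] SCHÄL, M. (1975). Conditions for optimality in dynamic programming and for the limit of $n$-stage optimal policies to be optimal. *Z. Wahrsch. Verw. Gebiete* **32** 179–196.

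[12] WEI, Q. and CHEN, X. (2014). Strong average optimality criterion for continuous-time Markov decision processes. *Kybernetika* **50** 950–977.

[13] ZHANG, Y. (2014). Average optimality for continuous-time Markov decision processes under weak continuity conditions. *J. Appl. Probab.* **51** 954–970.

[14] ZHU, Q. X. (2008). Average optimality for continuous-time Markov decision processes with a policy iteration approach. *J. Math. Anal. Appl.* **339** 691–704.

[15] ZHU, Q. X., YANG, X. and HUANG, C. (2009). Policy iteration for continuous-time average reward Markov decision processes in Polish spaces. *Abstr. Appl. Anal.* **2009** Article ID 103723.
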